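\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\bibpunct{(}{)}{;}{a}{}{,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\dnorm}{\mathcal{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\hbeta}{\hat{\beta}}
\newcommand{\tdbeta}{\tilde{\beta}}
\newcommand{\hdelta}{\hat{\delta}}
\newcommand{\tddelta}{\tilde{\delta}}
\newcommand{\hsigma}{\hat{\sigma}}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{A Short Proof of Bootstrap Consistency Under Group Sparsity}
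\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether the bootstrap reproduces the error of the group lasso in high dimensions is a basic
question for inference under group sparsity. Zhou and Min answered it for a parametric
bootstrap centered at a sparse pilot estimate. We give a short, self-contained proof of their
theorem. Its core is a deterministic inequality: if the coefficient vector is shifted and the
noise is held fixed, the group lasso moves by the same shift, up to an error controlled by the
first-order remainder of the penalty. Applied to a reflection of the noise, the inequality also
gives a bound on the normalizing rate that the original proof uses without derivation. This
step needs at least one strong group, and we show that the bootstrap conclusion is false when
there is none.
\end{abstract}

\section{Introduction}\label{sec:intro}

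\subsection{Overview and background}

Theory for bootstrapping sparse regression has developed along three lines. The first keeps the
dimension fixed. \citet{KF00} found the limit law of the lasso in this setting, and
\citet{CL11} and \citet{DL19} obtained consistent bootstraps by centering at a thresholded
estimate. The second lets the dimension grow and resamples a modified lasso, such as the
adaptive, refitted or de-biased version \citep{CL13,LY13,DBZ17}. The third treats the penalized
estimator itself when there are more predictors than observations. This was done by \citet{Z14}
for the lasso and by \citet{ZM17} for the group lasso.

We are concerned with the last of these results. The data follow
\begin{equation}\label{eq:model}
y=X\beta_0+\varepsilon,\qquad \varepsilon\sim\dnorm_n(0,\sigma^2I_n),
\end{equation}
with $X\in\R^{n\times p}$ independent of $\varepsilon$. The coordinates are split into disjoint
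groups $\calG_1,\ldots,\calG_J$, and $\beta_{(j)}$ is the part of $\beta$ in $\calG_j$. For a
response $z\in\R^n$, the group lasso solutions \citep{YL06} form the set
\begin{equation}\label{eq:gl}
B(z)=\argmin_{\beta\in\R^p}\Big\{\frac12\|z-X\beta\|^2+n\lambda R(\beta)\Big\},
\qquad R(\beta)=\sum_{j=1}^Jw_j\|\beta_{(j)}\|.
\end{equation}
Theorem~3.1 of \citet{ZM17} states that the rescaled bootstrap error is close, in $\ell_2$ norm
over all $p$ coordinates, to a copy of the rescaled estimation error. Their proof compares two
objective functions uniformly over a region and then shows that the bootstrap solution stays in
that region. We are not aware of another proof.

\subsection{Contributions of this work}

We compare the two solutions directly. Let $a\in B(z)$ and $a'\in B(z+Xh)$. Subtracting their
optimality conditions gives
\begin{equation}\label{eq:key}
\frac1n\|X(a'-a-h)\|^2\le\lambda\{R(a+h)-R(a)-g^\T h\},
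\end{equation}
where $g$ is a subgradient of $R$ at $a$. For the bootstrap, $h$ is the error of the pilot
estimate. The inequality simplifies and completes the theory in three ways.
\begin{enumerate}
\item {\em No localization}: The right side of \eqref{eq:key} does not involve $a'$, so the
bootstrap solution need not be confined to any region.
\item {\em No second derivatives}: The right side is a sum over groups. The triangle inequality
bounds the weak groups, and the inequality $2xy\le x^2+y^2$ bounds the strong ones.
\item {\em A proof of the rate bound}: The original argument relies on $r_n=O(\sqrt n)$ for the
normalizing sequence $r_n$. We derive this from \eqref{eq:key} when there is a strong group.
When there is none, the bootstrap conclusion fails, so this degenerate case must be excluded
from the original statement.
\end{enumerate}
Beyond the optimality conditions for a convex program, the proof uses only elementary
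inequalities and elementary facts about Gaussian vectors.

\subsection{Organization and notation}

Section~\ref{sec:method} recalls the bootstrap. Section~\ref{sec:theory} states the results and
relates the proof to earlier work, and Section~\ref{sec:general} discusses extensions. Complete
proofs of the results in Section~\ref{sec:theory} are in the Supplemental Material. Numbered
results of \citet{ZM17} refer to the arXiv version.

We largely keep their notation. The Euclidean norm is $\|\cdot\|$, and
$\|v\|_{\calG,2}=\sum_j\|v_{(j)}\|$. Put $p_j=|\calG_j|$, with extremes $p_{\min}$ and
$p_{\max}$, and $G(v)=\{j:v_{(j)}\ne0\}$. The columns of $X$ in $\calG_j$ form $X_{(j)}$, and we
write $\Psi=X^\T X/n$ and $\Psi_{(jj)}=X_{(j)}^\T X_{(j)}/n$. For positive sequences,
$x_n\ll y_n$ means $x_n/y_n\to0$. We write $x_n\asymp y_n$ if $x_n/y_n$ and $y_n/x_n$ are
bounded, and $x_n\asymp_Py_n$ if they are bounded in probability. ``With high probability''
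means with probability tending to one. The constants $C,c_1,c_2$ do not depend on $n$.

\section{Bootstrapping the group lasso}\label{sec:method}

Let $\hbeta\in B(y)$, let $\tdbeta=\tdbeta(y,X)$ be a pilot estimate, and take $\sigma$ as known.
One bootstrap replicate is generated as follows:
\begin{enumerate}
\item[(1)] Draw $\varepsilon^*\sim\dnorm_n(0,\sigma^2I_n)$ independently of the data;
\item[(2)] Compute $\beta^*\in B(X\tdbeta+\varepsilon^*)$.
\end{enumerate}
The conditional law of $\beta^*-\tdbeta$ serves as an estimate of the law of $\hbeta-\beta_0$.
To compare them, \citet{ZM17} use the same noise $\varepsilon^*$ to define
$\hbeta^*\in B(X\beta_0+\varepsilon^*)$, which is a copy of $\hbeta$ given $X$. For a sequence
$r_n>0$, put
\[
\hdelta=r_n(\hbeta-\beta_0),\qquad \hdelta^*=r_n(\hbeta^*-\beta_0),\qquad
\delta^*=r_n(\beta^*-\tdbeta).
\]
The task is to show that $\delta^*-\hdelta^*$ is small. Minimizers need not be unique, and any
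measurable selection is allowed.

\section{Asymptotic theory}\label{sec:theory}

\subsection{Convergence of the bootstrap distribution}

Throughout, $p>n\to\infty$, $\sigma$ is fixed, and the weights lie in a fixed interval
$[w_*,w^*]\subset(0,\infty)$. Write
\[
A_0=G(\beta_0),\qquad q_0=|A_0|\ge1,\qquad s_0=\sum_{j\in A_0}p_j,\qquad m=p_{\max}\vee\log J.
\]
Note that $m\to\infty$, because $Jp_{\max}>n$. Let $\rho=n^{-1/2}\,\E\max_j\|Z_{(j)}\|$ with
$Z\sim\dnorm_p(0,I_p)$. The next three assumptions are those of \citet{ZM17} for the group lasso.

\begin{assumption}\label{as:design}
There are positive constants $\bar c,\kappa_1,\kappa_2$ such that, with high probability, no
$\Psi_{(jj)}$ has an eigenvalue above $\bar c$, and
\begin{equation}\label{eq:rsc}
\Delta^\T\Psi\Delta\ge\kappa_1\|\Delta\|^2-\kappa_2\rho^2\|\Delta\|_{\calG,2}^2
\qquad(\Delta\in\R^p).
\end{equation}
\end{assumption}

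\begin{assumption}\label{as:signal}
We have $q_0m\ll\sqrt n$. With $b_n=s_0(m/p_{\max})^{1/2}$, the set $A_0$ splits into strong
groups $S_1$ and weak groups $S_2$ satisfying
\[
\min_{j\in S_1}\frac{\|\beta_{0(j)}\|}{\sqrt{p_j}}\gg\frac{b_n}{\sqrt n},\qquad
\max_{j\in S_2}\frac{\|\beta_{0(j)}\|}{\sqrt{p_j}}\ll\frac1{b_n\sqrt n}.
\]
\end{assumption}

\begin{assumption}\label{as:pilot}
For some constant $M_1$, with high probability, $G(\tdbeta)\subset S_1$ and
$r_n\|\tdbeta_{(j)}-\beta_{0(j)}\|\le M_1\sqrt{p_j}$ for all $j\in A_0$.
\end{assumption}

We call $\lambda$ {\em suitable} if $\lambda\asymp(m/n)^{1/2}$ and, with high probability,
$e=\varepsilon$ satisfies
\begin{equation}\label{eq:noise}
\|X_{(j)}^\T e\|/n\le w_j\lambda/2\qquad(j=1,\ldots,J).
\end{equation}
\citet{ZM17} choose $\lambda$ precisely to secure this event (see their Theorem~A.1), so every
choice they allow is covered. Section~\ref{sec:prelim} shows that
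$\lambda=c(m/n)^{1/2}$ is suitable for each constant $c\ge8\sigma\bar c^{1/2}/w_*$.

\begin{theorem}\label{thm:main}
In model \eqref{eq:model}, let $p_{\max}/p_{\min}\asymp1$, let $\lambda$ be suitable, and let
Assumptions~\ref{as:design}--\ref{as:pilot} hold. Suppose that
\begin{equation}\label{eq:rn}
p_{\max}^{-1/2}\max_{j\in A_0}\|\hbeta_{(j)}-\beta_{0(j)}\|\asymp_Pr_n^{-1}
\end{equation}
and that $S_1\ne\varnothing$ for all large $n$. Put $\tddelta=r_n(b-\beta_0)$ for an arbitrary
$b\in B(y)$. Then, for each $\epsilon>0$,
\begin{align}
\Prob(\|\hdelta-\tddelta\|>\epsilon\mid X)&=o_p(1),\label{eq:c1}\\
\Prob(\|\delta^*-\hdelta^*\|>\epsilon\mid X,\tdbeta)&=o_p(1).\label{eq:c2}
\end{align}
Both conclusions also hold, with no restriction on $S_1$, if \eqref{eq:rn} is replaced by
$r_n=O(\sqrt n)$.
\end{theorem}

This is Theorem~3.1 of \citet{ZM17}, with the existence of a strong group made explicit. The
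next result shows that nothing is lost by doing so.

\subsection{Justification for the rate}

The bound $r_n=O(\sqrt n)$ appears in display (3.10) of \citet{ZM17} and in Step~1 of their
proof. The calculation given there bounds $r_n$ from below only. An upper bound on $r_n$ is a
lower bound on the estimation error, and it needs its own argument.

\begin{proposition}\label{prop:rate}
In model \eqref{eq:model}, let $p_{\max}/p_{\min}\asymp1$, let $\lambda$ be suitable, and let
Assumptions~\ref{as:design} and~\ref{as:signal} and relation \eqref{eq:rn} hold.
\begin{enumerate}
\item[(i)] If $S_1\ne\varnothing$ for all large $n$, then $r_n=O(\sqrt n)$.
\item[(ii)] If $S_1=\varnothing$ for all large $n$, then $\tdbeta=0$ satisfies
Assumption~\ref{as:pilot}. For every $\tdbeta$ satisfying that assumption, \eqref{eq:c1} holds
and \eqref{eq:c2} fails for some $\epsilon>0$.
\end{enumerate}
\end{proposition}

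For an instance of (ii), take $p_j=1$, $p=2n$, $\beta_0=(1/n,0,\ldots,0)$ and $r_n=n$, with any
design satisfying Assumption~\ref{as:design}. All the estimates vanish with high probability,
and then $\|\delta^*-\hdelta^*\|=1$.

The results may be applied along subsequences. Hence, under the hypotheses exactly as printed
in \citet{ZM17}, \eqref{eq:c1} always holds, and \eqref{eq:c2} holds for all $\epsilon>0$ if and
only if $S_1$ is eventually nonempty.

\subsection{Comparison to other proofs}

\citet{ZM17} bound the difference of two objective functions over a region by a Hessian
estimate and repeated use of the mean value theorem (their Lemmas~A.4, C.3 and~C.4). They
convert this into a prediction bound (Lemmas~A.5 and~A.8), and prove by contradiction that the
bootstrap solution lies in the region (Lemma~A.6). All six lemmas are replaced here by
Lemma~\ref{lm:shift}. We keep two of their ideas: the coupling through a common noise vector,
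and the use of \eqref{eq:rsc} to combine a prediction bound with a group-norm bound. The
group-norm bound, Lemma~\ref{lm:error}, is the standard cone argument of \citet{BRT09},
\citet{LPGT11} and \citet{NRWY12}, and we include its proof.

Inequalities of the type \eqref{eq:key} are familiar in optimization. The expression in braces
is a Bregman divergence \citep{B67}. Multiplied by $\lambda$, it equals the duality gap of the
shifted problem at the point $a+h$ and the old residual. \citet{FGS15} use duality gaps to
locate the dual solution of the lasso, and \citet{HSST16} use them to bound solutions after a
change in the data. For $h=0$, \eqref{eq:key} is the uniqueness of fitted values \citep{T13}.
The proof of Proposition~\ref{prop:rate}(i) is a two-point comparison of the kind used for
minimax lower bounds. Our contribution is the use of these tools to prove
Theorem~\ref{thm:main}.

\section{Generalizations and discussions}\label{sec:general}

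Normality enters only in checking that $\lambda$ is suitable and in
Proposition~\ref{prop:rate}(i). The last assertion of Theorem~\ref{thm:main} therefore holds for
any error law, provided that $\varepsilon^*$ is drawn from that law and $\lambda$ is suitable.

The derivation of \eqref{eq:key} uses only the convexity of $R$, so the inequality is also
available for other block norms. For those, one has to replace the bound on a single group in
Lemma~\ref{lm:shift}. We do not reprove here the block lasso theorems of \citet{ZM17} or their
extension to an estimated variance.

\appendix
\section*{\hfil Supplemental Material\hfil}

\section{Proofs of results in Section~\ref{sec:theory}}

\subsection{Preliminaries}\label{sec:prelim}

We first express the assumptions in terms of $\lambda$. If $V_1,\ldots,V_J$ are $\chi^2$
variables with at most $p_{\max}$ degrees of freedom, then
\[
\E\exp(\max\nolimits_jV_j/4)\le J\,2^{p_{\max}/2}\le \exp(2m).
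\]
With $V_j=\|Z_{(j)}\|^2$, Jensen's inequality gives $n\rho^2\le8m$, so $\rho=O(\lambda)$. Thus
\eqref{eq:rsc} implies
\begin{equation}\label{eq:rsc2}
\kappa_1\|\Delta\|^2\le\Delta^\T\Psi\Delta+c_1\lambda^2R(\Delta)^2\qquad(\Delta\in\R^p).
\end{equation}

Next let $P_j$ be the orthogonal projection onto the column space of $X_{(j)}$, and take
$V_j=\|P_j\varepsilon\|^2/\sigma^2$ given $X$. By Markov's inequality, $\max_jV_j\le16m$ with
probability at least $1-\exp(-2m)$. Under Assumption~\ref{as:design} we have
$\|X_{(j)}^\T\varepsilon\|/n\le(\bar c/n)^{1/2}\|P_j\varepsilon\|$ with high probability. This
gives the suitable values of $\lambda$ listed in Section~\ref{sec:theory}.

Call a pair $(X,e)$ {\em regular} if \eqref{eq:noise} and \eqref{eq:rsc2} hold. Both
$(X,\varepsilon)$ and $(X,\varepsilon^*)$ are regular with high probability.

Finally, $p_j\asymp p_{\max}$ and $s_0\asymp q_0p_{\max}$ give
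$b_n(p_j/n)^{1/2}\asymp\lambda s_0$ and $(p_j/n)^{1/2}/b_n\asymp1/(n\lambda q_0)$, uniformly in
$j$. Assumption~\ref{as:signal} therefore says that
\begin{equation}\label{eq:small}
\frac{\lambda s_0}{\min_{S_1}\|\beta_{0(j)}\|}\to0,\qquad
n\lambda q_0\max_{S_2}\|\beta_{0(j)}\|\to0,\qquad n\lambda^4q_0^2\to0,
\end{equation}
where a term involving an empty set is zero. In particular, $\lambda^2q_0\to0$.

\subsection{Proof overview}

The three statements below are deterministic. The first needs no assumption. In the other two,
\eqref{eq:small} is in force, and the meaning of ``large $n$'' does not depend on $X$, $e$,
$\theta$ or $h$.

\begin{lemma}\label{lm:shift}
Let $a\in B(z)$, $a'\in B(z+Xh)$ and $\Delta=a'-a-h$. Then
\[
\Delta^\T\Psi\Delta\le\lambda\sum_{j=1}^Jw_j
\min\bigg\{2\|h_{(j)}\|,\ \frac{\|h_{(j)}\|^2}{2\|a_{(j)}\|}\bigg\},
\]
where the second entry is read as $+\infty$ if $a_{(j)}=0$.
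\end{lemma}

\begin{lemma}\label{lm:error}
For large $n$, if $(X,e)$ is regular, $G(\theta)\subset A_0$ and $a\in B(X\theta+e)$, then
$R(a-\theta)\le c_2\lambda q_0$.
\end{lemma}

The lemmas bound the two terms on the right of \eqref{eq:rsc2}, with the following result.

\begin{theorem}\label{thm:det}
For large $n$, if $(X,e)$ is regular, $G(h)\subset A_0$, $a\in B(X\beta_0+e)$ and
$a'\in B(X\beta_0+Xh+e)$, then
\begin{equation}\label{eq:det}
\|a'-a-h\|^2\le C\bigg\{\lambda\sum_{j\in S_1}\frac{\|h_{(j)}\|^2}{\|\beta_{0(j)}\|}
+\lambda\sum_{j\in S_2}\|h_{(j)}\|+\lambda^4q_0^2\bigg\}.
\end{equation}
\end{theorem}

We use \eqref{eq:det} three times. The shift $h=0$ gives \eqref{eq:c1}, the shift
$h=\tdbeta-\beta_0$ gives \eqref{eq:c2}, and a shift that reflects the noise gives
$r_n=O(\sqrt n)$.

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lm:shift}]
The optimality conditions for \eqref{eq:gl} are
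\[
X^\T(z-Xa)/n=\lambda g,\qquad X^\T(z+Xh-Xa')/n=\lambda g',
\]
where $g$ and $g'$ are subgradients of $R$ at $a$ and $a'$. Their difference is
$\Psi\Delta=\lambda(g-g')$. By the subgradient inequality at $a'$ and at $a$,
\begin{align*}
\Delta^\T\Psi\Delta/\lambda&=g'^\T(a+h-a')+g^\T(a'-a)-g^\T h\\
&\le\{R(a+h)-R(a')\}+\{R(a')-R(a)\}-g^\T h,
\end{align*}
which is \eqref{eq:key}. Write $g_{(j)}=w_jv_j$, where $\|v_j\|\le1$ and
$v_j=a_{(j)}/\|a_{(j)}\|$ if $a_{(j)}\ne0$. Group $j$ contributes $w_j$ times
\[
\|a_{(j)}+h_{(j)}\|-\|a_{(j)}\|-v_j^\T h_{(j)},
\]
and this quantity is at most $2\|h_{(j)}\|$. If $a_{(j)}\ne0$, it is also at most
$\|h_{(j)}\|^2/(2\|a_{(j)}\|)$, because
\[
\|a_{(j)}+h_{(j)}\|\le\frac{\|a_{(j)}+h_{(j)}\|^2+\|a_{(j)}\|^2}{2\|a_{(j)}\|}
=\|a_{(j)}\|+v_j^\T h_{(j)}+\frac{\|h_{(j)}\|^2}{2\|a_{(j)}\|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:error}]
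Put $u=a-\theta$ and $R_0(u)=\sum_{j\in A_0}w_j\|u_{(j)}\|\le w^*\sqrt{q_0}\,\|u\|$. Compare the
objective at $a$ and at $\theta$, and use \eqref{eq:noise} and $G(\theta)\subset A_0$:
\[
\tfrac12u^\T\Psi u\le e^\T Xu/n+\lambda\{R(\theta)-R(a)\}
\le\tfrac12\lambda R(u)+\lambda\{2R_0(u)-R(u)\}.
\]
Hence $u^\T\Psi u+\lambda R(u)\le4w^*\lambda\sqrt{q_0}\,\|u\|$, and each term on the left obeys
this bound separately. Then \eqref{eq:rsc2} gives
\[
\kappa_1\|u\|^2\le4w^*\lambda\sqrt{q_0}\,\|u\|+16c_1(w^*)^2\lambda^2q_0\|u\|^2.
\]
For large $n$ the last term is at most $\kappa_1\|u\|^2/2$. So
$\|u\|\le8w^*\lambda\sqrt{q_0}/\kappa_1$, and $R(u)\le32(w^*)^2\lambda q_0/\kappa_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\Delta=a'-a-h$. Lemma~\ref{lm:error} with $\theta=\beta_0$ and with $\theta=\beta_0+h$ gives
$R(\Delta)\le2c_2\lambda q_0$. It also gives
$\|a_{(j)}-\beta_{0(j)}\|\le c_2\lambda q_0/w_*$. By \eqref{eq:small} and $q_0\le s_0$, it follows
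that $\|a_{(j)}\|\ge\|\beta_{0(j)}\|/2$ for all $j\in S_1$ when $n$ is large. In
Lemma~\ref{lm:shift}, take the second entry of the minimum on $S_1$ and the first entry
elsewhere; groups outside $A_0$ contribute zero. Substituting the resulting bound on
$\Delta^\T\Psi\Delta$ and the bound on $R(\Delta)$ into \eqref{eq:rsc2} yields \eqref{eq:det}.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:rate}(i), proved below from Theorem~\ref{thm:det}, we may assume
$r_n=O(\sqrt n)$. By Markov's inequality, it suffices to show that the unconditional
probabilities in \eqref{eq:c1} and \eqref{eq:c2} tend to zero.

Theorem~\ref{thm:det} with $e=\varepsilon$ and $h=0$ shows that, with high probability,
$\|\hdelta-\tddelta\|^2\le Cr_n^2\lambda^4q_0^2$. This tends to zero by \eqref{eq:small}.

Now take $e=\varepsilon^*$, $h=\tdbeta-\beta_0$, $a=\hbeta^*$ and $a'=\beta^*$. On the event in
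Assumption~\ref{as:pilot}, we have $G(h)\subset A_0$, $r_n^2\|h_{(j)}\|^2\le M_1^2p_j$ on $S_1$,
and $h_{(j)}=-\beta_{0(j)}$ on $S_2$. So, with high probability,
\[
\|\delta^*-\hdelta^*\|^2\le C\bigg\{\frac{M_1^2\lambda s_0}{\min_{S_1}\|\beta_{0(j)}\|}
+r_n^2\lambda q_0\max_{S_2}\|\beta_{0(j)}\|+r_n^2\lambda^4q_0^2\bigg\}.
\]
The three terms tend to zero by the three limits in \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
(i) Pick $k\in S_1$, and let $h$ be the shortest vector supported on $\calG_k$ with
$Xh=-2P_k\varepsilon$. By Assumption~\ref{as:design}, and by \eqref{eq:rsc2} for vectors
supported on $\calG_k$, the eigenvalues of $\Psi_{(kk)}$ lie in $[\kappa_1/2,\bar c]$ with high
probability. Given such an $X$, we have $\|Xh\|^2\sim4\sigma^2\chi^2_{p_k}$. Since $\chi^2_d/d$
is bounded away from $0$ and $\infty$ in probability, uniformly in $d\ge1$,
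\[
\|h\|\asymp_P(p_k/n)^{1/2}.
\]
The vector $\varepsilon'=\varepsilon+Xh=(I_n-2P_k)\varepsilon$ is a reflection of $\varepsilon$,
so $(X,\varepsilon')$ has the same law as $(X,\varepsilon)$. Select
$\hbeta'\in B(X\beta_0+\varepsilon')$ by the rule used for $\hbeta$. Then $\hbeta'$ has the law
of $\hbeta$ and also satisfies \eqref{eq:rn}.

Theorem~\ref{thm:det} is deterministic, so it applies with $e=\varepsilon$ although $h$ depends
on $\varepsilon$. With high probability,
\[
n\|\hbeta'-\hbeta-h\|^2\le C\bigg\{\frac{\lambda\,n\|h\|^2}{\|\beta_{0(k)}\|}
+n\lambda^4q_0^2\bigg\}=o_p(1),
\]
by \eqref{eq:small} and $p_k\le s_0$. Restricting to group $k$, we get
\[
\|h\|\le\|\hbeta'_{(k)}-\beta_{0(k)}\|+\|\hbeta_{(k)}-\beta_{0(k)}\|+o_p(n^{-1/2})
=O_p(p_{\max}^{1/2}/r_n)+o_p(n^{-1/2}).
\]
The left side is of exact order $(p_{\max}/n)^{1/2}$ in probability, so $r_n=O(\sqrt n)$.

(ii) If $\|X_{(j)}^\T z\|/n<w_j\lambda$ for all $j$, then $z^\T X\beta<n\lambda R(\beta)$ for
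$\beta\ne0$, and hence $B(z)=\{0\}$. Here $A_0=S_2$, so with high probability
\[
\max_j\|X_{(j)}^\T X\beta_0\|/n\le\bar c\,q_0\max_{S_2}\|\beta_{0(j)}\|
=o\{1/(n\lambda)\}=o(\lambda).
\]
Together with \eqref{eq:noise}, this shows that $B(y)$, $B(X\beta_0+\varepsilon^*)$ and
$B(\varepsilon^*)$ all equal $\{0\}$ with high probability. In particular, \eqref{eq:c1} holds.
Moreover, \eqref{eq:rn} becomes $r_n\max_j\|\beta_{0(j)}\|\asymp p_{\max}^{1/2}$, so $\tdbeta=0$
satisfies Assumption~\ref{as:pilot}. Any pilot satisfying that assumption is zero with high
probability, and then $\beta^*=0$. Thus $\|\delta^*-\hdelta^*\|=r_n\|\beta_0\|$ with high
probability, and this quantity is bounded away from zero.
\end{proof}

\end{document}
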